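\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim*}{Claim}

\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof for Topological Cliques in Typical Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random $\ell$-lift of $K_n$ consists of $n$ disjoint sets of $\ell$ vertices, with an independent, uniformly random perfect matching between every two of them. Buci\'c, Christoph, M\"uyesser and Steiner proved that for $\ell\ge(1+o(1))n$ such a graph typically contains a subdivision of $K_n$, which settled a conjecture of Drier and Linial.

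We give a short, self-contained proof of their theorem. The subdivision is built greedily, and a leave-one-out argument takes the place of small-set expansion and the extendability method. One argument covers every $\ell\ge n+n^{5/6}\log n$.
\end{abstract}

\maketitle

\section{Introduction}
Which features of a graph survive when we pass to a random cover of it? To form an \emph{$\ell$-lift} of a graph, one takes a set of $\ell$ vertices, called a \emph{fiber}, above each of its vertices, and a perfect matching between two fibers above each of its edges. Choosing these matchings uniformly and independently gives the random lifts of Amit and Linial \cite{AL}. We say that \emph{almost all} $\ell$-lifts of $K_n$ have a property if a random one has it with probability tending to $1$ as $n\to\infty$.

The feature considered here is the \emph{Haj\'os number}, the largest $t$ for which a graph contains a subdivision of $K_t$, also called a \emph{topological clique} of order $t$. Its study in random graphs goes back to the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and of Erd\H{o}s and Fajtlowicz \cite{EF}. A lift of $K_n$ is $(n-1)$-regular, so its Haj\'os number is at most $n$. In 2006, Drier and Linial \cite{DL} predicted that this trivial bound has the right order once the fibers have linear size.

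\begin{conjecture}[\cite{DL}]\label{conj}
If $\ell=\Omega(n)$, then the Haj\'os number of almost every $\ell$-lift of $K_n$ is $\Theta(n)$.
\end{conjecture}

Witkowski \cite{W} showed that the trivial bound is typically attained when $\ell$ is very large in terms of $n$. As explained in \cite{BCMS}, the results of Dragani\'c, Krivelevich and Nenadov \cite{DKN} on expanders and of Liu and Montgomery \cite{LM} on $C_4$-free graphs yield the conjecture when $\ell$ is at least a suitable power of $n$. In 2024, Buci\'c, Christoph, M\"uyesser and Steiner proved the following sharp result. It implies Conjecture~\ref{conj} upon keeping only $\min\{n,\lfloor \ell/2\rfloor\}$ of the fibers.

\begin{theorem}[{\cite[Theorems 1.2 and 4.2]{BCMS}}]\label{thm:intro}
Fix $\eps>0$. If $\ell\ge(1+\eps)n$, then the Haj\'os number of almost every $\ell$-lift of $K_n$ is exactly $n$.
\end{theorem}

Their proof is the only one we know of. It places the branch vertices in one fiber, links most pairs of their neighborhoods by single edges (unless $\ell$ is large), and links the remaining pairs by short paths. The main work lies in the last step. It requires a delicate union bound showing that all small sets expand, followed by Montgomery's connecting lemma \cite[Corollary 3.12]{M}, an instance of the extendability method, which ensures that the paths do not destroy this expansion.

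We give a simpler proof of Theorem~\ref{thm:intro}. It keeps the outline of \cite{BCMS} but needs neither of these two ingredients, and it makes no case distinction on $\ell$. We route each path through a largest ball of logarithmic radius in what is left of a reservoir, and take no care to protect the endpoints of later paths. The point is that, until the turn of an endpoint $x$ comes, \emph{the construction runs exactly as it would if $x$ had no edges}. So the ball offered to $x$ is determined by the rest of the graph, and $x$ is very unlikely to miss it. The only probabilistic tools are the union bound and the inequalities of Markov and Jensen. At no extra cost, the proof works for all $\ell\ge n+n^{5/6}\log n$.

Section~\ref{sec:prelim} contains a deterministic lemma about balls, Section~\ref{sec:random} establishes three properties of random lifts, and Section~\ref{sec:proof} builds the subdivision.

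\medskip
\textbf{Notation.} We write $\U^{(\ell)}(K_n)$ for the uniform distribution on $\ell$-lifts of $K_n$. A \emph{transversal} of a lift is a set that meets each fiber exactly once. A \emph{ball of radius $r$} in a graph $H$ is the set of vertices at distance at most $r$ in $H$ from some vertex, its center; if $H$ has no vertices, we count the empty set as a ball. A graph is \emph{$m$-joined} if every two disjoint sets of $m$ vertices have an edge between them. This property passes to induced subgraphs. Throughout, $n$ is sufficiently large, and all asymptotic estimates are uniform in $\ell$.

\section{Preliminaries}\label{sec:prelim}
We need one deterministic fact. Its proof is the ball-growing argument of Awerbuch \cite{A}.

\begin{lemma}\label{lem:ball}
Let $m,r$ be positive integers, and let $H$ be an $m$-joined graph with at most $2^r$ vertices. Then some ball of radius $r$ in $H$ contains all but at most $5m$ of its vertices.
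\end{lemma}
\begin{proof}
We may assume that $|V(H)|>5m$. Start with $A=\emptyset$ and repeat the following step while $|A|<m$. Choose a vertex $v$ that has not been deleted, and let $C_i$ be the ball of radius $i$ around $v$ in the graph of undeleted vertices. Since $|C_r|\le 2^r$, there is an $i<r$ with $|C_{i+1}|\le 2|C_i|$. If $|C_i|\ge m$, then all but fewer than $m$ vertices of $H$ lie in $C_i$ or have a neighbor in it, so the ball of radius $r$ around $v$ in $H$ is as required. Otherwise, add $C_i$ to $A$ and delete $C_{i+1}$.

At all times at most $2|A|$ vertices have been deleted, and no undeleted vertex has a neighbor in $A$. If the required ball is never found, we end with $m\le |A|<2m$. Then more than $m$ vertices are undeleted, which is impossible as $H$ is $m$-joined.
\end{proof}

\section{Pseudorandom properties}\label{sec:random}
In this section $\ell\ge n+n^{5/6}\log n$ and $G\sim\U^{(\ell)}(K_{n-1})$. We set
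\[
N:=n\ell,\qquad m:=\lceil 2\ell\sqrt n\,\rceil,\qquad s:=\left\lfloor\frac{\ell-n}{2}\right\rfloor,\qquad \delta:=\frac s\ell,
\]
and note that $N\ge n^2$ and $\delta\ge\frac13 n^{-1/6}\log n$. Fix a partition of $V(G)$ into transversals $V_1,\dots,V_\ell$, which we call \emph{rows}. Let
\[
T:=V_1\cup\dots\cup V_n\qquad\text{and}\qquad R:=V_{n+1}\cup\dots\cup V_{n+s}.
\]
The vertices of $T$ are the \emph{terminals}, $R$ is the \emph{reservoir}, and all other vertices are \emph{idle}. Each fiber has at least $s$ idle vertices.

The first lemma is a cruder form of \cite[Lemma 3.1]{BCMS}, and is also proved by a union bound.

\begin{lemma}\label{lem:joined}
With high probability, $G$ is $m$-joined.
\end{lemma}
\begin{proof}
Fix disjoint sets $A,B$ of size $m$, and let them meet the $i$th fiber in $a_i$ and $b_i$ vertices respectively. As $b_i\le\ell$, we have $\sum_{i\ne j}a_ib_j\ge m(m-\ell)$, so by symmetry we may assume that $\sum_{i<j}a_ib_j\ge m(m-\ell)/2$. For $i<j$, the probability that no edge goes from the part of $A$ in fiber $i$ to the part of $B$ in fiber $j$ is at most $(1-b_j/\ell)^{a_i}\le e^{-a_ib_j/\ell}$. These events are independent, so there is no edge between $A$ and $B$ with probability at most $e^{-m(m-\ell)/(2\ell)}\le e^{-3N/2}$. There are at most $3^N=o(e^{3N/2})$ choices for $(A,B)$.
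\end{proof}

Next we link most pairs of $V_1,\dots,V_n$ by single edges. Given a matching $M$ on $T$, call a pair of distinct rows among $V_1,\dots,V_n$ \emph{missing} if no edge of $M$ goes between them. Call a pair of terminals \emph{open} if neither is covered by $M$, their fibers differ, and their rows form a missing pair. Fix an order of the pairs of terminals from different fibers in which the pairs between any two given fibers form a consecutive \emph{block}. To build the \emph{greedy matching}, start with $M=\emptyset$, scan the pairs in this order, and add a pair to $M$ if it is an edge and is currently open.

Each of $V_1,\dots,V_n$ has $n-1$ vertices, and $M$ links it to each of the others at most once. Therefore
\begin{equation}\label{eq:count}
\text{a row that lies in $d$ missing pairs has exactly $d$ uncovered terminals.}
\end{equation}

The second lemma plays the role of \cite[Lemma 3.3]{BCMS}, and its last step is the count used there. In place of a union bound we use an expectation argument, in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

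\begin{lemma}\label{lem:greedy}
The number $h$ of pairs of rows left missing by the greedy matching of $G$ satisfies $\E h\le 3N^{5/6}$.
\end{lemma}
\begin{proof}
Consider the pairs of a block that are open just before this block is scanned. They are determined by the earlier blocks, so given these, each of them is an edge with probability $1/\ell$. Those that are edges are pairwise disjoint, and at most two of them join the same two rows, so at least half of them enter $M$. Let $f$ be the number of pairs that are open at the end. These were open throughout, so summing over the blocks gives
\[
\frac{\E f}{2\ell}\le \E|M|\le\binom n2,\qquad\text{and hence}\qquad \E f\le nN.
\]
Put $t:=N^{1/3}$. At most $n(t+1)$ missing pairs involve a row that lies in at most $t+1$ missing pairs. By \eqref{eq:count}, and since rows are transversals, every other missing pair contributes at least $t^2$ open pairs. Thus
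\[
\E h\le n(t+1)+\frac{\E f}{t^2}\le 3nN^{1/3}\le 3N^{5/6}.\qedhere
\]
\end{proof}

The last lemma is our substitute for expansion. It says that a terminal almost certainly has a neighbor in any large part of the reservoir chosen without looking at its edges. The idle vertices are there to keep these edges random.

\begin{lemma}\label{lem:fresh}
Let $x$ be a terminal, and let $B\subseteq R$ be a function of the graph $G[T\cup R]-x$. The probability that $|R\setminus B|\le\delta^2N/4$ and $x$ has no neighbor in $B$ is at most $e^{-\delta n/4}$.
\end{lemma}
\begin{proof}
Let $F$ be the fiber of $x$, and let $S$ consist of $x$ and the idle vertices of $F$. Reveal $G-S$, which determines $B$. In each other fiber, exactly $|S|$ vertices have no neighbor in $F\setminus S$. The neighbor of $x$ is uniformly distributed among them, independently for different fibers. In particular, each vertex is adjacent to $x$ with conditional probability at most $1/|S|\le1/s$.

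Let $X$ be the number of neighbors of $x$ in $R$, and let $\mu:=\E[X\mid G-S]$. If $|R\setminus B|\le\delta^2N/4$, then the number of neighbors of $x$ in $B$ is, conditionally, a sum of independent indicators with mean at least $\mu-\delta^2N/(4s)=\mu-\delta n/4$. It is therefore zero with conditional probability at most $e^{\delta n/4-\mu}$. We now average over $G-S$. Unconditionally $X\sim\Bin(n-2,\delta)$, so Jensen's inequality bounds the probability in the statement by
\[
e^{\delta n/4}\,\E e^{-\mu}\le e^{\delta n/4}\,\E e^{-X}=e^{\delta n/4}\bigl(1-(1-1/e)\delta\bigr)^{n-2}\le e^{-\delta n/4}.\qedhere
\]
\end{proof}

\section{Finding the subdivision}\label{sec:proof}
After taking the greedy matching, we link the missing pairs one at a time through balls in the reservoir. Lemmas~\ref{lem:ball}, \ref{lem:joined} and~\ref{lem:greedy} show that each ball covers nearly all of the reservoir, and Lemma~\ref{lem:fresh} shows that the terminals reach it. This gives the following stronger form of Theorem~\ref{thm:intro}.

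\begin{theorem}\label{thm:main}
If $\ell\ge n+n^{5/6}\log n$, then with high probability a random $\ell$-lift of $K_n$ contains a subdivision of $K_n$.
\end{theorem}
\begin{proof}
Reveal the edges at one fiber $\{v_1,\dots,v_\ell\}$, and let $V_i$ be the neighborhood of $v_i$. The other fibers span a graph $G\sim\U^{(\ell)}(K_{n-1})$, independent of the revealed edges, and $V_1,\dots,V_\ell$ partition it into transversals. We are thus in the setting of Section~\ref{sec:random}. With $v_1,\dots,v_n$ as branch vertices, it suffices to find vertex-disjoint paths in $G$, one from $V_i$ to $V_j$ for each $1\le i<j\le n$.

Let $r:=\lceil\log_2N\rceil$. We run the following deterministic procedure on the input $G[T\cup R]$. Ties between balls or between paths are broken by orders fixed in advance.
\begin{enumerate}
\item[(i)] Build the greedy matching $M$. Using \eqref{eq:count}, split the uncovered terminals into disjoint pairs $x_1y_1,\dots,x_hy_h$, one between each missing pair of rows, by a rule that depends only on $M$.
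\item[(ii)] In round $k=1,\dots,h$, let $B_k$ be a largest ball of radius $r$ in the graph induced by the vertices of $R$ not used by $P_1,\dots,P_{k-1}$. If $x_k$ or $y_k$ has no neighbor in $B_k$, stop. Otherwise, let $P_k$ be a shortest path from $x_k$ to $y_k$ with all internal vertices in $B_k$.
\end{enumerate}
Since one can travel through the center of $B_k$, the path $P_k$ exists and has at most $2r+1$ internal vertices. If all rounds are completed, then the edges of $M$ together with $P_1,\dots,P_h$ are the paths we need.

\begin{claim*}
With high probability, $|R\setminus B_k|\le\delta^2N/4$ in every round $k$ that is reached.
\end{claim*}
\begin{proof}
By Lemma~\ref{lem:joined}, $G$ is $m$-joined with high probability. In that case Lemma~\ref{lem:ball} gives $|R\setminus B_k|\le(2r+1)h+5m$ in every round. By Lemma~\ref{lem:greedy},
\[
\E[(2r+1)h+5m]=O\bigl(N^{5/6}\log N+Nn^{-1/2}\bigr)=O\bigl(Nn^{-1/3}\log n\bigr)=o(\delta^2N),
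\]
where we used that $N\ge n^2$ and that $z^{-1/6}\log z$ is decreasing for large $z$. The claim follows from Markov's inequality.
\end{proof}

For each terminal $x$, consider a second run of the procedure, with all edges at $x$ deleted from the input. In that run $x$ is uncovered, so it is assigned to a round. Let $B(x)$ be the ball chosen in this round, or $\emptyset$ if the run stops earlier. Then $B(x)$ is a function of $G[T\cup R]-x$.

Suppose that the real run stops in round $k$ because $x\in\{x_k,y_k\}$ has no neighbor in $B_k$. The greedy scan accepted no edge at $x$, so it makes the same decisions when these edges are deleted. Hence the two runs have the same matching and the same pairs. Each round $j<k$ consults only edges inside $R\cup\{x_j,y_j\}$, a set that does not contain $x$. So the two runs also have the same paths $P_1,\dots,P_{k-1}$, and therefore $B(x)=B_k$.

Consequently, if the conclusion of the claim holds and some round is not completed, then there is a terminal $x$ with $|R\setminus B(x)|\le\delta^2N/4$ and no neighbor in $B(x)$. By Lemma~\ref{lem:fresh} and a union bound over the terminals, this has probability at most $n^2e^{-\delta n/4}=o(1)$.
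\end{proof}

\section{Concluding remarks and open problems}
We have reproved only the main theorem of \cite{BCMS}. That paper also finds the typical Haj\'os number asymptotically for $2\le\ell\ll n$, and shows that a subdivision of $K_n$ is typically absent when $\ell\le n-C\log n$, for an absolute constant $C$ \cite[Theorems 1.4 and 6.3]{BCMS}. Its authors ask how precisely the threshold can be located. Their lower bound and Theorem~\ref{thm:main} place it between $n-C\log n$ and $n+n^{5/6}\log n$.

We have not tried to optimize the exponent $5/6$. For $\ell$ close to $n$, it comes from comparing the $O(n^{5/3})$ missing pairs of Lemma~\ref{lem:greedy} with the $\delta^2N/4$ reservoir vertices that Lemma~\ref{lem:fresh} allows us to lose. It would be interesting to know whether $\ell\ge n+(\log n)^{O(1)}$ is already enough.

\end{document}
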